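\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbf B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Floc}{\mathcal F_{\mathrm{loc}}}
\newcommand{\eps}{\varepsilon}

\title{BV functions and the heat semigroup on Dirichlet spaces:\\ a proof by the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Alonso-Ruiz, Baudoin, Chen, Rogers, Shanmugalingam and Teplyaev proved that $BV(X)$ equals the heat semigroup based Besov class $\B^{1,1/2}(X)$ on doubling, strictly local Dirichlet spaces with a $2$-Poincar\'e inequality and a weak Bakry-\'Emery condition. We give a short proof of this theorem that uses no heat kernel bounds, no partitions of unity and no co-area formula for BV functions. Its constants are explicit and depend only on the Bakry-\'Emery constant. The same method shortens the comparison of $W^{1,p}(X)$ with $\B^{p,1/2}(X)$, $p>1$, under the quasi Bakry-\'Emery condition.
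\end{abstract}

\tableofcontents

\section{Introduction}

On a strictly local Dirichlet space there are two natural ways to measure the variation of an integrable function $u$. One can relax $\int_X|\nabla u|\,d\mu$, as Miranda~\cite{Mr} did in metric spaces, and obtain the total variation $\|Du\|(X)$. One can also average $|u(x)-u(y)|$ against the heat kernel at time $t$ and divide by $\sqrt t$, which leads to the Besov class $\B^{1,1/2}(X)$. The main theorem of~\cite{ABCRST2}, proved in Section~4.2 there, says that the results are comparable if the measure is doubling, a $2$-Poincar\'e inequality holds, and the heat semigroup satisfies the weak Bakry-\'Emery condition $|\nabla P_tf|\le\kappa t^{-1/2}\|f\|_\infty$.

The proof in~\cite{ABCRST2} draws on a good deal of theory. For the inclusion $BV(X)\subset\B^{1,1/2}(X)$, it estimates $\|P_tu-u\|_1$ by duality and then applies the co-area formula for BV functions, adapted from~\cite{Mr}. For the converse, it passes to a metric functional by means of the Gaussian lower bound for the heat kernel, a consequence of the parabolic Harnack inequality~\cite{St-III}. It then quotes the discrete convolution argument of~\cite[Theorem~3.1]{MMS}, which is built on coverings and partitions of unity. The later treatment in~\cite[Section~3.1]{AB} also goes through~\cite{MMS}. In related directions, the exact small time limit is computed on finite dimensional RCD spaces in~\cite{BPP}, other consequences of the Lipschitz smoothing of $P_t$ are collected in~\cite{DS}, and heat kernel functionals on graphs are studied in~\cite{ABC}.

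Here each inclusion comes from one application of the chain rule. For the first, we cut $u$ into thin horizontal slices and add up a one-line quadratic estimate. For the second, we approximate $\mathbf 1_E$ by $\psi(P_t\mathbf 1_E)$, where $\psi$ fixes $0$ and $1$ and is flat at both points. The factor $\psi'(P_t\mathbf 1_E)$ produced by the chain rule is then at most a multiple of $|P_t\mathbf 1_E-\mathbf 1_E|$, which is exactly the integrand in the Besov seminorm of $\mathbf 1_E$. This estimate adds up without loss over the level sets of a simple function.

These devices have a history. The quadratic estimate is Ledoux's semigroup argument~\cite{Le}, which~\cite{ABCRST2} also uses, and slicing is the classical truncation method, see~\cite{BCLS}. For a single set in the torus or in Gauss space, the second device is an averaged form of the random thresholding of $P_t\mathbf 1_E$ that Kothari, Nayyeri, O'Donnell and Wu~\cite{KNOW} introduced to test surface area. Neeman~\cite{Ne} sharpened their argument and extended it to weighted manifolds. What we add is the observation that the averaged form needs no co-area formula, gives a pointwise bound for functions as well as sets, and replaces both the Gaussian lower bound and the discrete convolution.

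Section~\ref{sec:prelim} describes the setting. Section~\ref{sec:BV} contains the whole proof of the main result, Theorem~\ref{thm:BV}. Section~\ref{sec:Sob} is a complement, in which the same two devices give the comparison of Sobolev and Besov seminorms for $p>1$ from~\cite[Section~4.4]{ABCRST2}, without the Hamilton type gradient estimate used there. No result of~\cite{ABCRST2} is assumed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Strictly local Dirichlet spaces and standing assumptions}

Let $X$ be a locally compact separable space, $\mu$ a Radon measure of full support, and $(\E,\F)$ a regular, strongly local Dirichlet form on $L^2(X)$ with energy measures $\Gamma$. We write $|\nabla f|^2$ for the density of $\Gamma(f,f)$ when $\Gamma(f,f)\ll\mu$; a bound on $|\nabla f|$ always includes the assertion that this density exists. The $L^p$ norm of $|\nabla f|$ is denoted by $\|\nabla f\|_p$. We work under the hypotheses of~\cite{ABCRST2}.

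\begin{assumption}\label{ass}
The intrinsic distance
\[
d(x,y)=\sup\{f(x)-f(y): f\in\F\cap C_0(X),\ |\nabla f|\le1\}
\]
is a complete metric that induces the topology of $X$, and $\mu$ is doubling for $d$. There are $C>0$ and $\lambda\ge1$ such that, for all $f\in\F$ and all balls $B$ of radius $r$,
\begin{equation}\label{eq:PI}
\frac1{\mu(B)}\int_B|f-f_B|\,d\mu\le Cr\left(\frac{\Gamma(f,f)(\lambda B)}{\mu(\lambda B)}\right)^{1/2},
\end{equation}
where $f_B$ is the mean of $f$ on $B$.
\end{assumption}

We use the ordinary calculus of energy measures (\cite[Section~3.2]{FOT}, \cite[Section~4]{St-I}): the triangle and Cauchy-Schwarz inequalities, the Leibniz rule, and the chain rules
\begin{equation}\label{eq:chain}
|\nabla\psi(f)|=|\psi'(f)|\,|\nabla f|,\qquad
|\nabla((f\vee a)\wedge b)|=\mathbf 1_{\{a<f<b\}}|\nabla f|,
\end{equation}
where $\psi\in C^1(\R)$ has bounded derivative.

We also recall the standard facts that give meaning to the definitions below. Closed balls are compact. Locally Lipschitz functions belong to $\Floc$, and $|\nabla f|$ is at most the local Lipschitz constant of $f$ (\cite{St-I}, \cite[Section~2]{KZ}). The heat semigroup $P_t$ has a symmetric kernel $p_t\ge0$, and $P_t1=1$ (\cite{St-I,St-III}). No estimate of $p_t$ will be needed. Beyond these facts, the proof of the main theorem uses doubling and~\eqref{eq:PI} only through the following well-known qualitative statement.

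\begin{lemma}\label{lem:Lip}
If $f\in\F$ and $|\nabla f|$ is bounded, then $f$ has a Lipschitz representative.
\end{lemma}

\begin{proof}
By~\eqref{eq:PI} and doubling there is $M<\infty$ such that $|f_{B'}-f_B|\le Mr$ whenever $B'\subset B$ are balls of radii $r$ and $2r$. Summing over dyadic radii gives $|f(x)-f_{B(x,r)}|\le Mr$ at each Lebesgue point $x$. For Lebesgue points $x,y$ at distance $r$, compare $B(x,r)$ and $B(y,r)$ with $B(x,2r)$ to get $|f(x)-f(y)|\le4Mr$.
\end{proof}

\subsection{BV, Sobolev and Besov classes}

The definitions in this subsection and the next are those of~\cite{ABCRST2}.

\begin{definition}
The class $BV(X)$ consists of the $L^1$-limits of sequences of locally Lipschitz functions $u_k\in L^1(X)$ with $\liminf_k\|\nabla u_k\|_1<\infty$. For $u\in BV(X)$,
\[
\|Du\|(X)=\inf\ \liminf_{k\to\infty}\|\nabla u_k\|_1,
\]
where the infimum is over sequences $u_k\in\Floc\cap C(X)$ with $\Gamma(u_k,u_k)\ll\mu$ and $u_k\to u$ in $L^1(X)$. For $1\le p<\infty$, the class $W^{1,p}(X)$ consists of the $u\in L^p(X)\cap\Floc$ with $|\nabla u|\in L^p(X)$.
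\end{definition}

Fix $x_0\in X$, and set $\eta_n=1\wedge(2-d(x_0,\cdot)/n)_+$ and $T_nu=\eta_n\cdot((u\vee(-n))\wedge n)$. Then $T_n$ maps $\Floc$ into $\F\cap L^\infty(X)$, and for $u\in W^{1,p}(X)$ we have
\begin{equation}\label{eq:cutoff}
T_nu\to u\ \text{ in }L^p(X),\qquad \|\nabla T_nu\|_p\le\|\nabla u\|_p+\tfrac1n\|u\|_p.
\end{equation}

\begin{definition}
For $u\in L^p(X)$ and $t>0$ let
\[
N_{p,t}(u)=\frac1{\sqrt t}\left(\int_X\int_Xp_t(x,y)|u(x)-u(y)|^p\,d\mu(x)\,d\mu(y)\right)^{1/p}.
\]
The Besov class $\B^{p,1/2}(X)$ consists of the $u\in L^p(X)$ for which $\|u\|_{p,1/2}=\sup_{t>0}N_{p,t}(u)$ is finite.
\end{definition}

Each $N_{p,t}$ is a continuous seminorm on $L^p(X)$, since
\begin{equation}\label{eq:cont}
N_{p,t}(u)\le2t^{-1/2}\|u\|_p.
\end{equation}

\subsection{Bakry-\'Emery conditions}

\begin{definition}
The \emph{weak Bakry-\'Emery condition} holds with constant $\kappa>0$ if
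\begin{equation}\label{eq:wBE}
\|\nabla P_tf\|_\infty\le\frac{\kappa}{\sqrt t}\,\|f\|_\infty\qquad\text{for all }f\in\F\cap L^\infty(X),\ t>0.
\end{equation}
The \emph{quasi Bakry-\'Emery condition} holds with constant $K>0$ if
\begin{equation}\label{eq:qBE}
|\nabla P_tf|\le K\,P_t|\nabla f|\quad\text{a.e.}\qquad\text{for all }f\in\F,\ t\ge0.
\end{equation}
\end{definition}

Inequality~\eqref{eq:wBE} extends to all $f\in L^2(X)\cap L^\infty(X)$: apply it to $P_\delta f$ at time $t-\delta$, and let $\delta\to0$.

\section{The weak Bakry-\'Emery condition gives $\B^{1,1/2}(X)=BV(X)$}\label{sec:BV}

\begin{theorem}\label{thm:BV}
Suppose that~\eqref{eq:wBE} holds. Then $\B^{1,1/2}(X)=BV(X)$, and every $u$ in this class satisfies
\[
\frac1{4\kappa}\,\|u\|_{1,1/2}\le\|Du\|(X)\le4\kappa\,\liminf_{t\to0^+}\frac1{\sqrt t}\int_XP_t(|u-u(x)|)(x)\,d\mu(x).
\]
\end{theorem}

The quantity under the $\liminf$ is $N_{1,t}(u)$. Thus its lower limit, its upper limit and its supremum are all comparable to $\|Du\|(X)$. We prove the two inclusions in turn.

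\subsection{$BV(X)\subset\B^{1,1/2}(X)$}

\begin{lemma}\label{lem:slice}
Let $u\in\F$ with $\Gamma(u,u)\ll\mu$, and let $\eps>0$. There are functions $f_k\in\F$, $k\in\mathbb Z$, such that
\[
|f_k|\le\eps,\qquad\sum_k|\nabla f_k|\le|\nabla u|,\qquad
\sum_k|f_k(x)-f_k(y)|^2\ge\eps\bigl(|u(x)-u(y)|-2\eps\bigr)_+.
\]
\end{lemma}

\begin{proof}
Let $I_k=(k\eps,(k+1)\eps)$ and $f_k(x)=\int_0^{u(x)}\mathbf 1_{I_k}(r)\,dr$. This is a normal contraction of $u$ bounded by $\eps$, and $|\nabla f_k|=\mathbf 1_{\{u\in I_k\}}|\nabla u|$ by~\eqref{eq:chain}. At least $|u(x)-u(y)|/\eps-2$ of the intervals $I_k$ lie between $u(x)$ and $u(y)$, and each of them contributes $\eps^2$ to the last sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BV}, first part]
For $f\in\F\cap L^\infty(X)$ with $|\nabla f|\in L^1(X)$, the heat equation and~\eqref{eq:wBE} give
\begin{align*}
\int_X\int_Xp_t(x,y)|f(x)-f(y)|^2\,d\mu(x)\,d\mu(y)&=2\int_Xf\,(f-P_tf)\,d\mu\\
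&=2\int_0^t\E(f,P_sf)\,ds\le4\kappa\sqrt t\,\|f\|_\infty\|\nabla f\|_1.
\end{align*}
Let $u\in\F\cap W^{1,1}(X)$. Sum this inequality over the functions $f_k$ of Lemma~\ref{lem:slice} and divide by $\eps$:
\[
\int_X\int_Xp_t(x,y)\bigl(|u(x)-u(y)|-2\eps\bigr)_+\,d\mu(x)\,d\mu(y)\le4\kappa\sqrt t\,\|\nabla u\|_1.
\]
As $\eps\to0$, monotone convergence yields $N_{1,t}(u)\le4\kappa\|\nabla u\|_1$. Since $N_{1,t}$ is continuous on $L^1(X)$, this extends to all $u\in W^{1,1}(X)$ by~\eqref{eq:cutoff}. By the same continuity and the definition of the total variation, $N_{1,t}(u)\le4\kappa\|Du\|(X)$ for all $u\in BV(X)$ and $t>0$.
\end{proof}

\subsection{$\B^{1,1/2}(X)\subset BV(X)$}

Only the case $p=1$ of the next proposition is needed here, but the proof is the same for all $p$.

\begin{proposition}\label{prop:smooth}
Suppose that~\eqref{eq:wBE} holds. Let $1\le p<\infty$, $u\in L^p(X)$ and $t>0$. There is a Lipschitz function $w_t\in\F\cap L^p(X)$ such that
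\[
\|w_t-u\|_p\le2\sqrt t\,N_{p,t}(u)+5t,\qquad
\|\nabla w_t\|_p\le4\kappa\bigl(N_{p,t}(u)+2\sqrt t\bigr).
\]
\end{proposition}

\begin{proof}
Choose an integrable simple function $g$ with $\|u-g\|_p\le t$. By~\eqref{eq:cont} and Jensen's inequality, the function $\omega(x)=\int_Xp_t(x,y)|g(x)-g(y)|\,d\mu(y)$ satisfies
\begin{equation}\label{eq:omega}
\|\omega\|_p\le\sqrt t\,N_{p,t}(g)\le\sqrt t\,N_{p,t}(u)+2t.
\end{equation}
Decompose $g$ into layers, that is, write it as a finite sum $g=\sum_ja_j\mathbf 1_{E_j}$ in which $E_j=\{g\ge c_j\}$ with $a_j,c_j>0$, or $E_j=\{g\le c_j\}$ with $a_j,c_j<0$. The sets $E_j$ have finite measure. Each term is a non-decreasing function of $g$, so the increments of the terms between two points cannot cancel. Hence
\[
\omega(x)=\sum_j|a_j|\int_Xp_t(x,y)|\mathbf 1_{E_j}(x)-\mathbf 1_{E_j}(y)|\,d\mu(y)
=\sum_j|a_j|\,|P_t\mathbf 1_{E_j}(x)-\mathbf 1_{E_j}(x)|,
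\]
where the second equality holds because $P_t1=1$ and $\mathbf 1_{E_j}(x)-\mathbf 1_{E_j}(y)$ does not change sign as $y$ varies.

Let $\psi(r)=4\int_0^r(s\wedge(1-s))_+\,ds$. This $C^1$ function fixes $0$ and $1$, and
\begin{equation}\label{eq:psi}
|\psi(r)-e|\le2|r-e|,\qquad|\psi'(r)|\le4|r-e|\qquad\text{for }r\in\R,\ e\in\{0,1\}.
\end{equation}
Define
\[
w_t=\sum_ja_j\,\psi(P_t\mathbf 1_{E_j})\in\F.
\]
It is Lipschitz by~\eqref{eq:wBE} and Lemma~\ref{lem:Lip}. Taking $r=P_t\mathbf 1_{E_j}(x)$ and $e=\mathbf 1_{E_j}(x)$ in~\eqref{eq:psi}, and using~\eqref{eq:chain} and~\eqref{eq:wBE}, we obtain almost everywhere
\[
|w_t-g|\le2\omega,\qquad
|\nabla w_t|\le\sum_j|a_j|\,|\psi'(P_t\mathbf 1_{E_j})|\,|\nabla P_t\mathbf 1_{E_j}|\le\frac{4\kappa}{\sqrt t}\,\omega.
\]
Both claims now follow from~\eqref{eq:omega}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BV}, second part]
Let $u\in\B^{1,1/2}(X)$, and choose $t_k\to0$ along which $N_{1,t}(u)$ tends to its lower limit $\ell<\infty$. The Lipschitz functions $w_{t_k}$ converge to $u$ in $L^1(X)$, and $\limsup_k\|\nabla w_{t_k}\|_1\le4\kappa\ell$. Therefore $u\in BV(X)$ and $\|Du\|(X)\le4\kappa\ell$.
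\end{proof}

\begin{remark}
It is observed in~\cite{ABCRST2} that the second inclusion holds without~\eqref{eq:wBE}. Our construction also shows this, with constant~$1$, if we use the Modica-Mortola trick~\cite{Mo} and the density of Lipschitz functions in $\F$, which holds under Assumption~\ref{ass} by~\cite[Section~2]{KZ}. For $\mu(E)<\infty$ put $J(v)=\|v-\mathbf 1_E\|_2^2+t\,\E(v,v)$. The bound on $\psi'$ in~\eqref{eq:psi} implies $|\psi(r)-e|\le2(r-e)^2$, so every Lipschitz $v\in\F$ satisfies
\[
\|\psi(v)-\mathbf 1_E\|_1\le2J(v),\qquad
\|\nabla\psi(v)\|_1\le4\int_X|v-\mathbf 1_E|\,|\nabla v|\,d\mu\le\frac2{\sqrt t}\,J(v).
\]
The spectral theorem and the inequality $(1-a)^2+2a^2\log(1/a)\le1-a^2$, for $0<a\le1$, give
\[
J(P_{t/2}\mathbf 1_E)\le\int_X\mathbf 1_E\,(\mathbf 1_E-P_t\mathbf 1_E)\,d\mu=\frac{\sqrt t}2\,N_{1,t}(\mathbf 1_E).
\]
In the definition of $w_t$, replace $P_t\mathbf 1_{E_j}$ by a Lipschitz function sufficiently close to $P_{t/2}\mathbf 1_{E_j}$ in $\F$. Since $\sum_j|a_j|N_{1,t}(\mathbf 1_{E_j})=N_{1,t}(g)$, we get $\|w_t-g\|_1\le\sqrt t\,N_{1,t}(g)+t$ and $\|\nabla w_t\|_1\le N_{1,t}(g)+t$. As before, each $u\in\B^{1,1/2}(X)$ belongs to $BV(X)$, and now $\|Du\|(X)\le\liminf_{t\to0^+}N_{1,t}(u)$.
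\end{remark}

\section{The quasi Bakry-\'Emery condition and $\B^{p,1/2}(X)$ for $p>1$}\label{sec:Sob}

\begin{theorem}\label{thm:Sob}
Suppose that~\eqref{eq:qBE} holds and let $1<p<\infty$. Then $W^{1,p}(X)=\B^{p,1/2}(X)\cap\Floc$, and on this class
\[
\frac1{8pK^2}\,\|u\|_{p,1/2}\le\|\nabla u\|_p\le3K^2\,\|u\|_{p,1/2}.
\]
The class $\B^{p,1/2}(X)$ consists of the $L^p$-limits of bounded sequences in $W^{1,p}(X)$, and it equals $W^{1,p}(X)$ when $p\ge2$.
\end{theorem}

\begin{remark}
In~\cite{ABCRST2} the conclusion is written as $\B^{p,1/2}(X)=W^{1,p}(X)$ for all $p>1$. For $p<2$ it has to be read as above, because membership in $\Floc$ is part of the definition of $W^{1,p}(X)$. Indeed, on the real line $(1-|x|)_+^{1/2}$ has its derivative in $L^p$ for $p<2$, so it belongs to $\B^{p,1/2}(\R)$, but it does not belong to $\Floc$.
\end{remark}

We begin with the classical variance identity: for $f\in\F\cap L^\infty(X)$,
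\begin{equation}\label{eq:var}
P_t(f^2)-(P_tf)^2=2\int_0^tP_{t-s}\bigl(|\nabla P_sf|^2\bigr)\,ds\quad\text{a.e.}
\end{equation}
To check it, take $\varphi\in L^2(X)\cap L^\infty(X)$ and put $g=P_sf$ and $h=P_{t-s}\varphi$. These functions are uniformly bounded, continuous in $L^2$ for $s\in[0,t]$, and $C^1$ in $L^2$ for $s\in(0,t)$. By the definition of the energy measure,
\[
\frac d{ds}\int_Xhg^2\,d\mu=\E(h,g^2)-2\E(hg,g)=-2\int_Xh\,|\nabla g|^2\,d\mu,
\]
and integrating in $s$ proves~\eqref{eq:var}.

By~\eqref{eq:qBE} and Jensen's inequality, the integrand in~\eqref{eq:var} is at least $K^{-2}|\nabla P_tf|^2$. This gives the known fact that~\eqref{eq:qBE} implies~\eqref{eq:wBE}, with $\kappa=K/\sqrt2$.

\subsection{$W^{1,p}(X)\subset\B^{p,1/2}(X)$}

Slicing~\eqref{eq:var} yields a Cheeger inequality for the heat kernel measures, of the kind found in~\cite{BL,BBBC}. Cheeger's usual argument then raises the exponent from $1$ to $p$.

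\begin{proof}[Proof of Theorem~\ref{thm:Sob}, first part]
Fix $t>0$, let $\nu_x$ be the probability measure $p_t(x,\cdot)\mu$, and put $A=4K^2\sqrt{2t}$. In~\eqref{eq:var}, bound one factor $|\nabla P_sf|$ by~\eqref{eq:wBE} and the other by~\eqref{eq:qBE}. For almost every $x$ this gives
\[
\int_X\int_X|f(y)-f(z)|^2\,d\nu_x(y)\,d\nu_x(z)\le A\,\|f\|_\infty\int_X|\nabla f|\,d\nu_x.
\]
Summing over the slices of Lemma~\ref{lem:slice} and letting $\eps=1/n\to0$, we find that each $g\in\F$ satisfies
\begin{equation}\label{eq:Cheeger}
\int_X\int_X|g(y)-g(z)|\,d\nu_x(y)\,d\nu_x(z)\le A\int_X|\nabla g|\,d\nu_x\qquad\text{for a.e. }x.
\end{equation}

Let $u\in W^{1,p}(X)\cap\F\cap L^\infty(X)$. For $c\in\R$, the function $g_c=|u-c|^{p-1}(u-c)$ differs by a constant from an element of $\F$. For almost every $x$ we have $|\nabla u|\in L^p(\nu_x)$, and~\eqref{eq:Cheeger} holds for all $g_c$ with $c$ rational. By dominated convergence it then holds for all real $c$. Given such an $x$, choose $c$ by the intermediate value theorem so that $\int_Xg_c\,d\nu_x=0$. The left side of~\eqref{eq:Cheeger} is then at least $\int_X|g_c|\,d\nu_x$, so
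\[
\int_X|u-c|^p\,d\nu_x\le pA\int_X|u-c|^{p-1}|\nabla u|\,d\nu_x.
\]
H\"older's inequality gives $\|u-c\|_{L^p(\nu_x)}\le pA\|\nabla u\|_{L^p(\nu_x)}$, and hence
\[
\int_X\int_X|u(y)-u(z)|^p\,d\nu_x(y)\,d\nu_x(z)\le(2pA)^p\,P_t(|\nabla u|^p)(x).
\]
Integrate in $x$. Since $\int_Xp_t(x,y)p_t(x,z)\,d\mu(x)=p_{2t}(y,z)$, the result is $N_{p,2t}(u)\le8pK^2\|\nabla u\|_p$. By~\eqref{eq:cutoff} and~\eqref{eq:cont} this extends to all $u\in W^{1,p}(X)$. By~\eqref{eq:cont} again, every $L^p$-limit of a bounded sequence in $W^{1,p}(X)$ belongs to $\B^{p,1/2}(X)$.
\end{proof}

\subsection{$\B^{p,1/2}(X)\cap\Floc\subset W^{1,p}(X)$}

\begin{proof}[Proof of Theorem~\ref{thm:Sob}, second part]
Let $u\in\B^{p,1/2}(X)$. Proposition~\ref{prop:smooth} provides $v_k=w_{1/k}\in\F\cap W^{1,p}(X)$ with
\[
v_k\to u\ \text{ in }L^p(X),\qquad\limsup_k\|\nabla v_k\|_p\le M:=2\sqrt2\,K\|u\|_{p,1/2}.
\]
So $u$ is the $L^p$-limit of a bounded sequence in $W^{1,p}(X)$. If $p\ge2$, then for each $n$ the sequence $(\eta_nv_k)_k$ is bounded in $\F$ and converges to $\eta_nu$ in $L^2(X)$. Therefore $\eta_nu\in\F$, and $u\in\Floc$.

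Now let $p>1$ be arbitrary and suppose that $u\in\Floc$. For fixed $n$, the functions $T_nv_k$ are uniformly bounded and vanish outside a fixed ball, so they converge in $L^2(X)$ to $T_nu\in\F$. Thus $P_sT_nv_k\to P_sT_nu$ in $\F$ as $k\to\infty$, and $P_sT_nu\to T_nu$ in $\F$ as $s\to0$. Fatou's lemma, \eqref{eq:qBE} and~\eqref{eq:cutoff} give
\[
\|\nabla T_nu\|_p\le\liminf_{s\to0^+}\liminf_{k\to\infty}\|\nabla P_sT_nv_k\|_p\le K\bigl(M+\tfrac1n\|u\|_p\bigr).
\]
Since $|\nabla T_nu|=|\nabla u|$ on $B(x_0,n)\cap\{|u|<n\}$, letting $n\to\infty$ shows that $\|\nabla u\|_p\le KM\le3K^2\|u\|_{p,1/2}$.
\end{proof}

\end{document}
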